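\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\End}{\operatorname{End}\nolimits}
\newcommand{\Ker}{\operatorname{Ker}\nolimits}
\newcommand{\Cok}{\operatorname{Cok}\nolimits}
\newcommand{\Mat}{\operatorname{Mat}\nolimits}
\newcommand{\rad}{\operatorname{rad}\nolimits}
\newcommand{\cone}{\operatorname{cone}\nolimits}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\newcommand{\Kb}{\mathsf{K}^{\rm b}}
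\newcommand{\scfan}{\mathsf{c}\mbox{-}\mathsf{Fan}_{\rm sc}(2)}
\newcommand{\gfan}{\mathsf{c}\mbox{-}\mathsf{Fan}_{k}(2)}
\newcommand{\gelfan}{\mathsf{c}\mbox{-}\mathsf{Fan}_{k,{\rm el}}(2)}

\begin{document}

\title{Complete $g$-fans of rank 2 via trivial extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aoki, Higashitani, Iyama, Kase and Mizuno proved that, over any field, each complete sign-coherent fan of rank 2 is the $g$-fan of a finite dimensional elementary algebra. We give a short proof of this theorem. It replaces their three operations on algebras (gluing, rotation and subdivision) by a single one, the trivial extension by a bimodule of linear maps between two modules. This extension subdivides a prescribed cone in the second or fourth quadrant and leaves all other cones unchanged.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

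\section{Introduction}

Silting theory attaches a fan to each finite dimensional algebra $A$ over a field $k$. This is the \emph{$g$-fan} $\Sigma(A)$, whose cones are spanned by the $g$-vectors of 2-term presilting complexes \cite{AiI,AIR,DIJ}. Aoki, Higashitani, Iyama, Kase and Mizuno \cite{AHIKM1} collected the basic properties of $g$-fans in the notion of a sign-coherent fan, and asked which sign-coherent fans come from algebras. In rank 2 their notion reads as follows.

\begin{definition}\label{define sc}
A fan $\Sigma$ in $\R^2$ is \emph{sign-coherent} if the following hold.
\begin{enumerate}[\rm(a)]
\item Every maximal cone is spanned by a $\Z$-basis of $\Z^2$, and every ray is a face of exactly two maximal cones.
\item The cones $\sigma_+:=\cone\{(1,0),(0,1)\}$ and $-\sigma_+$ belong to $\Sigma$, and every cone of $\Sigma$ lies in one of the four closed quadrants.
\end{enumerate}
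It is \emph{complete} if its cones cover $\R^2$.
\end{definition}

An algebra $A$ has \emph{rank 2} if it has exactly two indecomposable projective modules up to isomorphism. Their classes identify $K_0(\proj A)$ with $\Z^2$. We call $A$ \emph{elementary} if $A/\rad A$ is a product of copies of $k$. As in \cite{AHIKM2}, we write $\scfan$ for the set of complete sign-coherent fans in $\R^2$, and $\gfan$ (respectively, $\gelfan$) for the set of complete $g$-fans of finite dimensional (respectively, finite dimensional elementary) $k$-algebras of rank 2. Since $g$-fans are sign-coherent \cite{AHIKM1}, we have
\begin{equation}\label{inclusions}
\gelfan\subset\gfan\subset\scfan.
\end{equation}
The purpose of this paper is to give a short proof of the main theorem of \cite{AHIKM2}.

\begin{theorem}[{\cite[Theorem 1.3 and Section 4.4]{AHIKM2}}]\label{main theorem}
Over any field $k$, each $\Sigma\in\scfan$ is the $g$-fan of a finite dimensional elementary $k$-algebra. Hence
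\[\gelfan=\gfan=\scfan.\]
\end{theorem}

The proof in \cite{AHIKM2}, which is the only earlier one we know, combines three theorems. The Subdivision Theorem subdivides the first or the last cone of the fourth quadrant. The Rotation Theorem moves any other cone to such a position by passing to endomorphism algebras of silting mutations. The Gluing Theorem then puts the second and fourth quadrants together. The last two depend on results of \cite{AHIKM1} on sign decomposition and on the behavior of $g$-fans under mutation.

Our method is to subdivide an arbitrary cone directly. To do so, we attach to each ray a module as well as a presilting complex. Suppose that two adjacent rays in the fourth quadrant carry complexes with differentials $x$ and $y$, and modules $N$ and $M$, respectively. We form the trivial extension of $A$ by a sub-bimodule of $\Hom_k(M,N)$, and prove
\begin{enumerate}[$\bullet$]
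\item \emph{Extension Theorem \ref{extension theorem}}, by which this operation subdivides the given cone and changes no other cone.
\end{enumerate}
The reason is that a one dimensional space $k\xi$ of extensions appears between the two given complexes, and none appears between any other adjacent pair. The new ray carries the data shown below.
\[
\begin{tikzpicture}[baseline=0mm,scale=0.9]
\draw (0,0)--(1.6,0.6)--(1.6,-0.6)--cycle;
\fill (0,0) circle (0.06);
\node[above] at (1.6,0.6) {$(x,N)$};
\node[below] at (1.6,-0.6) {$(y,M)$};
\draw[->] (2.7,0)--(3.7,0);
\begin{scope}[xshift=4.4cm]
\draw (0,0)--(1.6,0.6)--(3.2,0)--(1.6,-0.6)--cycle;
\draw (0,0)--(3.2,0);
\fill (0,0) circle (0.06);
\node[above] at (1.6,0.6) {$(x,N)$};
\node[below] at (1.6,-0.6) {$(y,M)$};
\node[right] at (3.2,0) {$\left(\left[\begin{smallmatrix}x&\xi\\ 0&y\end{smallmatrix}\right],\,M\oplus N\right)$};
\end{scope}
\end{tikzpicture}
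\]
Theorem \ref{main theorem} follows by induction, starting from $k\times k$. Neither rotation nor gluing is needed. Besides the known inclusions \eqref{inclusions}, we quote only the facts that make $\Sigma(A)$ a simplicial fan (Proposition \ref{g-fan is fan}).

Several ingredients have earlier sources. The induction on subdivisions, the description of complexes by matrices, and the idea of realizing a subdivision by a trivial extension are taken from \cite{AHIKM2}. The bimodule used there for the last cone has the form $\Hom_k(S,N)$ with $S$ simple, so Construction \ref{construction} extends theirs to the other cones. Silting complexes over split extensions were studied in \cite{AK,GH}, and Lemma \ref{key lemma} computes, for our bimodule, an obstruction of the kind considered in \cite{GH}. Our modules are modeled on the stable modules which label the walls of a $g$-fan \cite{K,BST,As}, and the linear maps $M(x)$ below are those underlying Schofield's semi-invariants \cite{S}. None of the results of these papers is used in the proof.

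\section{Preliminaries}

\subsection{Fans of rank 2 and unimodular sequences}

We first encode a quadrant of a fan by a sequence of vectors.

\begin{definition}
A \emph{unimodular sequence} is a sequence $v=(v_0,\ldots,v_r)$ of vectors $v_i=(s_i,t_i)\in\Z_{\ge0}^2$ such that $v_0=(1,0)$, $v_r=(0,1)$ and
\begin{equation}\label{unimodular}
\det(v_i,v_{i+1})=s_it_{i+1}-t_is_{i+1}=1\ \mbox{ for }\ 0\le i<r.
\end{equation}
The sequence $((1,0),(0,1))$ is called \emph{trivial}. For $0\le p<r$, the \emph{subdivision} of $v$ at $p$ is the unimodular sequence
\[D_p(v):=(v_0,\ldots,v_p,\,v_p+v_{p+1},\,v_{p+1},\ldots,v_r).\]
\end{definition}

Two unimodular sequences $v$ and $w$ define a complete fan $\Sigma(v;w)$. Its maximal cones are $\pm\sigma_+$, the images of the cones $\cone\{v_i,v_{i+1}\}$ under $(s,t)\mapsto(s,-t)$, and the images of the cones $\cone\{w_j,w_{j+1}\}$ under $(s,t)\mapsto(-t,s)$. The next lemma is classical (cf.\ \cite[Section 2.5]{F}).

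\begin{lemma}\label{fan lemma}
\begin{enumerate}[\rm(a)]
\item A complete fan is not a proper subfan of another fan.
\item Each $\Sigma\in\scfan$ has the form $\Sigma(v;w)$.
\item Each unimodular sequence arises from the trivial one by iterated subdivision.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\tau$ be a cone of the larger fan. A point of its relative interior lies in a cone $\sigma$ of the complete subfan. The face $\tau\cap\sigma$ of $\tau$ is then $\tau$ itself, so $\tau$ is a face of $\sigma$.

(b) Each point of the unit circle has a neighborhood covered by at most two cones. By compactness and (a), $\Sigma$ is finite. Now list the primitive generators of the rays from $(1,0)$ to $(0,-1)$ in the fourth quadrant, and from $(0,1)$ to $(-1,0)$ in the second.

(c) Let $r\ge2$ and put $|v_i|:=s_i+t_i$. By \eqref{unimodular}, we have $s_i,t_i\ge1$ for $0<i<r$. Hence the smallest $i$ maximizing $|v_i|$ satisfies $0<i<r$. Since $\det(v_i,v_{i-1}+v_{i+1})=0$ and $v_i$ is primitive, $v_{i-1}+v_{i+1}=av_i$ for some $a\in\Z$. The choice of $i$ gives $0<a|v_i|<2|v_i|$, so $a=1$. Deleting $v_i$ leaves a shorter unimodular sequence of which $v$ is a subdivision, and we conclude by induction.
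\end{proof}

\subsection{Presilting complexes and matrices}

Algebras and modules are finite dimensional over $k$, and modules are right modules. Morphisms of complexes are taken in the homotopy category.

A complex $T=(T^{-1}\to T^0)\in\Kb(\proj A)$ in degrees $-1$ and $0$ is called \emph{2-term}, and its \emph{$g$-vector} is $[T^0]-[T^{-1}]\in K_0(\proj A)$. It is \emph{presilting} if $\Hom(T,T[1])=0$. In this case, let $C(T)$ be the cone spanned by the $g$-vectors of its indecomposable direct summands. The \emph{$g$-fan} $\Sigma(A)$ is the set of all these cones. The following facts hold over any field, see \cite[Section 6]{DIJ}.

\begin{proposition}\label{g-fan is fan}
Let $A$ be a finite dimensional algebra.
\begin{enumerate}[\rm(a)]
\item \cite[Theorem 2.27]{AiI}, \cite[Proposition 3.3]{AIR} Pairwise non-isomorphic indecomposable direct summands of a 2-term presilting complex have linearly independent $g$-vectors.
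\item \cite[Corollary 6.7]{DIJ} $\Sigma(A)$ is a fan.
\end{enumerate}
\end{proposition}

From now on, $A$ is elementary of rank 2, with orthogonal primitive idempotents $1=e_1+e_2$, and $[e_1A]=(1,0)$, $[e_2A]=(0,1)$. For $s,t\ge0$, a matrix $x\in\Mat_{s,t}(e_1Ae_2)$ defines a 2-term complex
\[P_x:=\bigl((e_2A)^t\xrightarrow{\ x\cdot\ }(e_1A)^s\bigr)\]
with $g$-vector $(s,-t)$. For an $A$-module $M$, it also defines a linear map on row vectors
\[M(x):(Me_1)^s\to(Me_2)^t,\quad m\mapsto mx.\]
Since $\Hom_A(e_iA,M)=Me_i$, we have
\begin{equation}\label{Hom to module}
\Hom(P_x,M)=\Ker M(x)\ \mbox{ and }\ \Hom(P_x,M[1])=\Cok M(x).
\end{equation}
For a second matrix $y\in\Mat_{s',t'}(e_1Ae_2)$, put $E_A(y,x):=\Hom(P_y,P_x[1])$. Writing out chain maps and homotopies gives
\begin{equation}\label{define E}
E_A(y,x)=\frac{\Mat_{s,t'}(e_1Ae_2)}{x\Mat_{t,t'}(e_2Ae_2)+\Mat_{s,s'}(e_1Ae_1)\,y}.
\end{equation}
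We use the same notation when the roles of $e_1$ and $e_2$ are interchanged.

\section{Realization and Extension}

\subsection{Realizations of unimodular sequences}

The following data will be carried through the induction.

\begin{definition}\label{define realization}
Let $v=(v_0,\ldots,v_r)$ be a unimodular sequence with $v_i=(s_i,t_i)$. An \emph{$(e_1,e_2)$-realization} of $v$ over $A$ consists of matrices $x_i\in\Mat_{s_i,t_i}(e_1Ae_2)$ and $A$-modules $M_i$ for $0\le i\le r$ such that
\begin{enumerate}[\rm(R1)]
\item $E_A(x_j,x_i)=0$ whenever $|i-j|\le1$,
\item $\dim_kM_ie_1=t_i$, $\dim_kM_ie_2=s_i$ and $M_ie_2Ae_1=0$,
\item $M_j(x_i)$ is surjective if $i\le j$, and injective if $i\ge j$.
\end{enumerate}
An \emph{$(e_2,e_1)$-realization} is defined by interchanging $e_1$ and $e_2$.
\end{definition}

One realization of each kind determines the $g$-fan.

\begin{proposition}\label{realization gives fan}
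If $A$ has an $(e_1,e_2)$-realization of $v$ and an $(e_2,e_1)$-realization of $w$, then $\Sigma(A)=\Sigma(v;w)$.
\end{proposition}

\begin{proof}
Let $(x_i,M_i)_i$ be the realization of $v$, and $U$ an indecomposable direct summand of $P_{x_i}$ with $g$-vector $(\alpha,\beta)$. Since $M_i(x_i)$ is bijective, \eqref{Hom to module} shows that $\Hom(U,M_i)=0=\Hom(U,M_i[1])$. By (R2), we get
\[\alpha t_i+\beta s_i=\dim_k\Hom(U,M_i)-\dim_k\Hom(U,M_i[1])=0,\]
so $(\alpha,\beta)$ is proportional to $(s_i,-t_i)$. As $P_{x_i}$ is presilting, Proposition \ref{g-fan is fan}(a) implies that it is a direct sum of copies of $U$. Its $g$-vector is primitive, so it is indecomposable.

Now (R1) shows that $\Sigma(A)$ contains
\[C(P_{x_i}\oplus P_{x_{i+1}})=\cone\{(s_i,-t_i),(s_{i+1},-t_{i+1})\}\]
for each $0\le i<r$. By symmetry it contains the cones given by $w$, and it also contains $C(A)=\sigma_+$ and $C(A[1])=-\sigma_+$. Thus $\Sigma(v;w)\subset\Sigma(A)$. Equality follows from Proposition \ref{g-fan is fan}(b) and Lemma \ref{fan lemma}(a).
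\end{proof}

\subsection{Subdivision by trivial extension}

For an $A$-bimodule $I$, the \emph{trivial extension} $B=A\ltimes I$ is the space $A\oplus I$ with product
\[(a+f)(a'+f')=aa'+(af'+fa').\]
Since $I^2=0$, the algebra $B$ is again elementary of rank 2, with the same idempotents. Matrices over $A$ are regarded as matrices over $B$, and $A$-modules as $B$-modules annihilated by $I$. Theorem \ref{main theorem} will be deduced from the next result.

\begin{theorem}[Extension Theorem]\label{extension theorem}
Let $(x_i,M_i)_{0\le i\le r}$ be an $(e_1,e_2)$-realization of $v$ over $A$, and let $0\le p<r$. Then there is a trivial extension $B=A\ltimes I$ with the following properties.
\begin{enumerate}[\rm(a)]
\item $B$ has an $(e_1,e_2)$-realization of $D_p(v)$.
\item Each $(e_2,e_1)$-realization over $A$ remains one over $B$.
\end{enumerate}
\end{theorem}

\begin{construction}\label{construction}
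Put $N:=M_p$ and $M:=M_{p+1}$. We write linear maps $M\to N$ on the right of their arguments, so that $\Hom_k(M,N)$ is an $A$-bimodule by $m(afa'):=((ma)f)a'$. By (R2), $Me_2$ and $Ne_2$ are submodules of $M$ and $N$. Therefore
\[I:=\{f\in\Hom_k(M,N)\mid (Me_2)f\subset Ne_2\}\]
is a sub-bimodule, and
\begin{equation}\label{components}
e_2Ie_1=0,\qquad e_iIe_j=\Hom_k(Me_i,Ne_j)\ \mbox{ for }\ (i,j)\neq(2,1).
\end{equation}
Let $B:=A\ltimes I$. The space $L:=M\oplus N$ is a $B$-module by
\[(m,n)(a+f):=(ma,\ na+mf).\]
\end{construction}

Passing from $A$ to $B$ changes the spaces \eqref{define E} in a simple way.

\begin{lemma}\label{key lemma}
For $x\in\Mat_{s,t}(e_1Ae_2)$ and $y\in\Mat_{s',t'}(e_1Ae_2)$, we have
\[E_B(y,x)\simeq E_A(y,x)\oplus\Hom_k(\Ker M(x),\Cok N(y)).\]
Here the class of a matrix $\xi\in\Mat_{s,t'}(e_1Ie_2)=\Hom_k((Me_1)^s,(Ne_2)^{t'})$ corresponds to the map $\Ker M(x)\to\Cok N(y)$ which it induces.
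\end{lemma}

\begin{proof}
As $x$ and $y$ have entries in $A$, the quotient \eqref{define E} for $B=A\oplus I$ is the direct sum of $E_A(y,x)$ and
\[\frac{\Mat_{s,t'}(e_1Ie_2)}{x\Mat_{t,t'}(e_2Ie_2)+\Mat_{s,s'}(e_1Ie_1)\,y}.\]
By \eqref{components}, the numerator consists of all linear maps $(Me_1)^s\to(Ne_2)^{t'}$. The first term of the denominator consists of those which factor through $M(x)$, that is, which vanish on $\Ker M(x)$. The second consists of those which factor through $N(y)$, that is, which take values in the image of $N(y)$. Dividing by the first term gives $\Hom_k(\Ker M(x),(Ne_2)^{t'})$. Dividing further by the second gives $\Hom_k(\Ker M(x),\Cok N(y))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{extension theorem}]
(b) Since $e_2Be_1=e_2Ae_1$, formula \eqref{define E} with $e_1$ and $e_2$ interchanged shows that (R1) persists. Conditions (R2) and (R3) persist because $I$ acts on the modules as zero.

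(a) Let $|i-j|\le1$. By (R1) and Lemma \ref{key lemma},
\[E_B(x_j,x_i)\simeq\Hom_k(\Ker M(x_i),\Cok N(x_j)).\]
By (R3), the kernel is zero if $i\ge p+1$, and the cokernel is zero if $j\le p$. Hence
\begin{equation}\label{old pairs}
E_B(x_j,x_i)=0\ \mbox{ if $|i-j|\le1$ and $(i,j)\neq(p,p+1)$.}
\end{equation}
For the remaining pair, write $x:=x_p$, $y:=x_{p+1}$, $(s,t):=v_p$ and $(s',t'):=v_{p+1}$. By (R2) and (R3), $M(x)$ is a surjection $k^{st'}\to k^{ts'}$ and $N(y)$ is an injection $k^{ts'}\to k^{st'}$. As $st'-ts'=1$, both $\Ker M(x)$ and $\Cok N(y)$ are one dimensional. Choose $\xi\in\Mat_{s,t'}(e_1Ie_2)$ inducing an isomorphism between them. Then the class of $\xi$ spans $E_B(y,x)$. Put
\[z:=\begin{bmatrix}x&\xi\\ 0&y\end{bmatrix}\in\Mat_{s+s',t+t'}(e_1Be_2).\]
We insert $(z,L)$ between $(x,N)$ and $(y,M)$, and check that the result is a realization of $D_p(v)$ over $B$.

\medskip
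(R1) Write $E:=E_B$. By \eqref{old pairs}, only the pairs involving $z$ need attention, and we know that $E(x,x)=E(y,y)=E(x,y)=0$. As in Bongartz's lemma \cite{Bo}, we use the triangle
\[P_x\to P_z\to P_y\xrightarrow{\pm\xi}P_x[1]\]
in $\Kb(\proj B)$. It gives exact sequences
\begin{gather*}
E(x,x)\to E(x,z)\to E(x,y),\qquad E(y,y)\to E(z,y)\to E(x,y),\\
\End(P_x)\to E(y,x)\to E(z,x)\to E(x,x),\\
\End(P_y)\to E(y,x)\to E(y,z)\to E(y,y).
\end{gather*}
The first line shows $E(x,z)=E(z,y)=0$. In each of the other two lines, the first map sends the identity to $\pm\xi$ and is therefore surjective. Thus $E(z,x)=E(y,z)=0$. Finally, the exact sequence $E(z,x)\to E(z,z)\to E(z,y)$ shows $E(z,z)=0$.

\medskip
(R2) We have $\dim_kLe_1=t+t'$ and $\dim_kLe_2=s+s'$. Since $e_2Be_1=e_2Ae_1$, this space annihilates $L$ and every $M_i$.

\medskip
(R3) The maps $M_j(x_i)$ are unchanged. Since $x_i$ has entries in $A$, and $I$ annihilates $M_j$, we have
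\[L(x_i)=M(x_i)\oplus N(x_i)\ \mbox{ and }\ M_j(z)=M_j(x)\oplus M_j(y).\]
Hence $L(x_i)$ is surjective for $i\le p$ and injective for $i\ge p+1$, while $M_j(z)$ is injective for $j\le p$ and surjective for $j\ge p+1$.

It remains to see that $L(z)$ is bijective. Its source and target both have dimension $(s+s')(t+t')$, so injectivity suffices. For $(m,n)\in(Le_1)^s$ and $(m',n')\in(Le_1)^{s'}$, it is given by
\[(m,\ n,\ m',\ n')\mapsto(mx,\ nx,\ m'y,\ m\xi+n'y).\]
Suppose that the right-hand side is zero. Since $N(x)$ and $M(y)$ are bijective, $n=0$ and $m'=0$. Moreover $m$ lies in $\Ker M(x)$, and $m\xi=-n'y$ is zero in $\Cok N(y)$. The choice of $\xi$ forces $m=0$. Then $n'y=0$, and $n'=0$ because $N(y)$ is injective.
\end{proof}

\subsection{Proof of Theorem \ref{main theorem}}

\begin{proof}
By \eqref{inclusions}, only the first assertion needs a proof. Let $\Sigma\in\scfan$, and write $\Sigma=\Sigma(v;w)$ by Lemma \ref{fan lemma}(b).

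We begin with $A=k\times k$. Let $x_0$ and $x_1$ be the empty matrices of sizes $1\times0$ and $0\times1$, so that $P_{x_0}=e_1A$ and $P_{x_1}=e_2A[1]$. Let $M_0:=e_2A$ and $M_1:=e_1A$. Then (R1) holds since $e_1Ae_2=0$, and (R2) is clear. So is (R3), since $M_1(x_0)$ is the map $k\to0$, $M_0(x_1)$ is the map $0\to k$, and each $M_i(x_i)$ is the map $0\to0$. Thus the trivial sequence has an $(e_1,e_2)$-realization over $k\times k$, and by symmetry also an $(e_2,e_1)$-realization.

By Lemma \ref{fan lemma}(c), repeated use of Theorem \ref{extension theorem} gives an elementary algebra with an $(e_1,e_2)$-realization of $v$ and an $(e_2,e_1)$-realization of the trivial sequence. Continuing with $e_1$ and $e_2$ interchanged, we reach an elementary algebra $\Lambda$ with an $(e_1,e_2)$-realization of $v$ and an $(e_2,e_1)$-realization of $w$. By Proposition \ref{realization gives fan}, $\Sigma(\Lambda)=\Sigma$.
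\end{proof}

The proof is constructive. We illustrate it with a subdivision at a cone which is neither the first nor the last one of its quadrant.

\begin{example}
Let $w$ be trivial and $v=((1,0),(1,1),(2,3),(1,2),(0,1))$. Paths are composed from left to right.
\begin{enumerate}[\rm(I)]
\item We insert $(1,1)$. Here $\dim_kI=1$, and we obtain the path algebra of $1\xrightarrow{a}2$. The new matrix is $[a]$.
\item We insert $(1,2)$. Here $\dim_kI=2$, and we add a loop $b$ at $1$ with $b^2=0$. The new matrix is $[a\ \ ba]$.
\item We insert $(2,3)$. The two neighboring modules are
\[N=(n_1\xrightarrow{a}n_2)\ \mbox{ and }\ M=(m_1\xrightarrow{b}m_2\xrightarrow{a}m_3).\]
Let $d:m_2\mapsto n_1$ and $c:m_3\mapsto n_2$ be the elements of $I$ vanishing on the other basis vectors. Then $I$ has the basis $d,\ bd,\ da=ac,\ bda,\ c$. The resulting algebra is given by the arrow $a$, loops $b,d$ at $1$ and a loop $c$ at $2$, with relations
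\[b^2=d^2=c^2=db=0,\qquad da=ac.\]
The new matrix is $\left[\begin{smallmatrix}a&0&bda\\ 0&a&ba\end{smallmatrix}\right]$.
\end{enumerate}
The same algebra is obtained in \cite[Section 4.4]{AHIKM2} by three subdivisions and two rotations.
\end{example}

\end{document}
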